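\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\p}{\partial}
\renewcommand{\O}{\Omega}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[The inertial Ericksen--Leslie system in bounded domains]{The initial boundary value problem and the zero inertia limit for the full Ericksen--Leslie system}
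\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ericksen--Leslie system with director inertia, full Leslie stress and arbitrary positive Frank constants in a bounded three dimensional domain, with no-slip and strong anchoring boundary conditions. We prove that large compatible initial data generate a unique local strong solution. If the rotational viscosity is positive, the lifespan is uniform as the inertia tends to zero, even for ill-prepared data. The solutions then converge at the optimal first order rate on every compact interval on which the non-inertial strong solution exists. For small inertia we also obtain global solutions near any stable equilibrium. The proof has two main ingredients. First, the equations are commuted with the temporal part of the director operator, which preserves the boundary conditions and annihilates the initial layer. Secondly, the spatial regularity is recovered from a generalized Stokes system and a strongly elliptic extension of the constrained elastic operator.
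\end{abstract}

\maketitle

\section{Introduction}

The molecules of a nematic liquid crystal have no positional order but tend to point in a common direction. The theory of Ericksen \cite{E} and Leslie \cite{Le} describes this direction by a unit vector field $d$, the director, and assigns to it the Oseen--Frank energy $\mathcal F(d)=\int_\O W(d,\nabla d)\,dx$, where
\[
2W=k_1(\div d)^2+k_2(d\cdot\curl d+q)^2+k_3|d\times\curl d|^2+k_{24}\big(\tr(\nabla d)^2-(\div d)^2\big).
\]
Throughout, $\O\subset\R^3$ is a bounded domain with smooth boundary. The constants $q$ and $k_{24}$ are arbitrary, and we assume only
\begin{equation}\label{frank}
k_1,k_2,k_3>0 .
\end{equation}

To write down the equations, let $u$ be the velocity, $(\nabla u)_{ij}=\p_ju_i$, and let $\dot f=f_t+u\cdot\nabla f$ be the material derivative. We denote by $D$ and $\omega$ the symmetric and antisymmetric parts of $\nabla u$, and set $N=\dot d-\omega d$. Let $h=\div W_{\nabla d}-W_d$ be the molecular field and $\Pi=\Pi(d)=I-d\otimes d/|d|^2$. The Ericksen--Leslie system is
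\begin{subequations}\label{EL}
\begin{align}
&\dot u+\nabla p=\div(\sigma^L+\sigma^E),\qquad \div u=0,\\
&\Pi\big(J\ddot d+\gamma_1N+\gamma_2Dd-h\big)=0,\qquad |d|=1.\label{ELd}
\end{align}
\end{subequations}
Here $J\ge0$ is the inertia of the director, $\sigma^E=-(\nabla d)^TW_{\nabla d}$ is the Ericksen stress, and
\[
\sigma^L=\alpha_1(d\cdot Dd)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4D+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd
\]
is the Leslie stress, with $\gamma_1=\alpha_3-\alpha_2$ and $\gamma_2=\alpha_6-\alpha_5$. We assume that the fluid is viscous in the sense that, for some $\mu>0$,
\begin{equation}\label{diss}
\mathcal D:=\sigma^L:D+(\gamma_1N+\gamma_2Dd)\cdot N\ge\mu|D|^2
\end{equation}
for all unit vectors $d$, all $N\perp d$ and all symmetric traceless $D$. This forces $\gamma_1\ge0$. Parodi's relation is not needed.

Most of the literature concerns the parabolic system obtained by setting $J=0$. See Lin and Liu \cite{LL} for a penalized version, Wang, Zhang and Zhang \cite{WZZ} for the Cauchy problem, and Hieber and Pr\"uss \cite{HP} and Hieber, Li and Wilke \cite{HLW} for bounded domains with natural boundary conditions on $d$.

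For $J>0$ the director obeys a quasilinear wave equation. Jiang and Luo \cite{JL1} solved the Cauchy problem with one elastic constant, locally for large data and, when $\gamma_1>0$, globally for small data. Small global solutions of undamped models in $\R^3$ were found in \cite{CW,HJLZ}. The limit $J\to0$, including the initial layer, was justified in \cite{JL2} for one elastic constant and small data on the torus. A first order rate for a $Q$-tensor model without flow was proved in \cite{HWY}.

Much less is known about the inertial system in the presence of walls. One dimensional Poiseuille flows can form cusps \cite{CHL}, and global weak solutions of their initial boundary value problems were constructed in \cite{CHZ}. In three dimensions the closest work is that of Chechkin, Ratiu, Romanov and Samokhin \cite{CRRS}. They obtain short time strong solutions, also in bounded domains, in the regime of a non-dissipative director, where the viscous stress is Newtonian. To our knowledge, the multidimensional initial boundary value problem with both inertia and Leslie stress has remained open, and so has its zero inertia limit. The difficulty is that $\div\sigma^L$ contains $\nabla\dot d$, while \eqref{ELd} contains $\nabla u$. In the whole space these terms are controlled by applying the energy law to spatial derivatives of the solution. At a wall, such derivatives do not satisfy the boundary conditions.

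The aim of this paper is to solve both problems for the conditions
\begin{equation}\label{ibc}
(u,d,\dot d)|_{t=0}=(u_0,d_0,d_1),\qquad (u,d)|_{\p\O}=(0,d_0|_{\p\O}).
\end{equation}
The condition on $\dot d$ is dropped if $J=0$. Let $V$ be the space of divergence free fields in $H^1_0$, let $\PP$ be the Leray projection, and write $L^pH^s=L^p(0,T;H^s(\O))$. A \emph{strong solution} on $[0,T]$ satisfies the equations almost everywhere, for some pressure, and has the regularity
\begin{equation}\label{class}
\begin{gathered}
u\in L^\infty(H^2\cap V)\cap L^2H^3,\qquad u_t\in L^2H^1,\\
d\in L^\infty H^3,\qquad \dot d\in L^\infty H^1_0\cap L^2H^2,\qquad J\ddot d\in L^\infty H^1 .
\end{gathered}
\end{equation}
Since the boundary values do not depend on time, the data must be compatible with them. The quantities
\[
u_1=\PP\big(\div(\sigma^L+\sigma^E)-u\cdot\nabla u\big)\big|_{t=0},\qquad
m_0=\Pi(h+\gamma_1\omega d-\gamma_2Dd)\big|_{t=0}
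\]
are determined by $(u_0,d_0,d_1)$, and we define the admissible class
\begin{align*}
\mathscr I=\big\{(u_0,d_0,d_1):\ &u_0\in H^3\cap V,\ d_0\in H^3,\ d_1\in H^2\cap H^1_0,\\
&|d_0|=1,\ d_0\cdot d_1=0,\ u_1\in H^2\cap V,\ m_0\in H^1_0\big\}.
\end{align*}
The last two conditions express that $u_t$ and $\ddot d$ vanish on $\p\O$ at $t=0$. They are necessary for the regularity \eqref{reg} below, and they do not involve $J$. The class contains arbitrarily large data, for instance $(0,e,e\times\nabla\psi)$ with $e$ a constant unit vector and $\psi\in C_c^\infty(\O)$.

Our main results are the following. In all of them we assume \eqref{frank} and \eqref{diss}.

\begin{theorem}\label{thm1}
For every $J>0$ and $(u_0,d_0,d_1)\in\mathscr I$ there is $T>0$ such that \eqref{EL}, \eqref{ibc} has a unique strong solution on $[0,T]$. It satisfies
\begin{equation}\label{reg}
u,d\in L^\infty H^3,\quad u_t,\dot d\in L^\infty H^2,\quad \ddot d\in L^\infty H^1,\quad u_{tt}\in L^\infty L^2\cap L^2H^1 .
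\end{equation}
If $\gamma_1>0$, then $T$ and the bounds for the norms in \eqref{class} can be chosen independent of $J\in(0,\gamma_1]$, and there is also a unique strong solution on $[0,T]$ for $J=0$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\gamma_1>0$ and $(u_0,d_0,d_1)\in\mathscr I$. Let $[0,T]$ be any finite interval on which the strong solution $(u^0,d^0)$ for $J=0$ exists. Then for all small $J>0$ the solution $(u^J,d^J)$ exists on $[0,T]$, its norms in \eqref{class} are bounded uniformly in $J$, and
\begin{multline}\label{rate}
\|u^J-u^0\|_{L^\infty L^2\cap L^2H^1}+\|d^J-d^0\|_{L^\infty H^1}\\
+\big\|\dot d^J-\dot d^0-e^{-\gamma_1t/J}(d_1-m_0/\gamma_1)\big\|_{L^2L^2}\le CJ .
\end{multline}
If the data are ill-prepared, that is $\gamma_1d_1\ne m_0$, then also $\|d^J-d^0\|_{L^\infty L^2}\ge cJ$ for some $c>0$.
\end{theorem}

We call a unit field $d_\infty\in H^3$ a \emph{stable equilibrium} if there is $\lambda>0$ such that, for all $\zeta\in C^1(\overline\O;\R^3)$ vanishing on $\p\O$, the function
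\[
\phi_\zeta(s)=\mathcal F\big((d_\infty+s\zeta)/|d_\infty+s\zeta|\big)
\]
satisfies $\phi_\zeta'(0)=0$ and $\phi_\zeta''(0)\ge\lambda\|\Pi(d_\infty)\zeta\|_{H^1}^2$.

\begin{theorem}\label{thm3}
Let $\gamma_1>0$ and let $d_\infty$ be a stable equilibrium. For every $\Lambda>0$ there are $\delta,\kappa,C>0$ with the following property. Suppose that $0<J\le\delta$, $(u_0,d_0,d_1)\in\mathscr I$, $d_0=d_\infty$ on $\p\O$, and
\[
\|(u_0,d_0)\|_{H^3}+\|(u_1,d_1)\|_{H^2}\le\Lambda,\qquad \|u_0\|_{L^2}+\|d_0-d_\infty\|_{H^1}\le\delta .
\]
Then the strong solution is global, and
\[
\|u(t)\|_{L^2}^2+J\|\dot d(t)\|_{L^2}^2+\|d(t)-d_\infty\|_{H^1}^2\le Ce^{-\kappa t}.
\]
\end{theorem}

We estimate time derivatives first and recover space derivatives from stationary problems, as Dafermos and Hrusa \cite{DH} did for hyperbolic systems. For the Beris--Edwards model, solutions regular in time were constructed by Abels, Dolzmann and Liu \cite{ADL}. Liu and Wang \cite{LW} then obtained their spatial regularity from a generalized Stokes system and a strongly elliptic form of the elastic operator, and we use both of these devices.

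In the present problem, however, the initial energies of the time derivatives blow up as $J\to0$. The new point is to commute the equations, in Lagrangian coordinates, with the single operator
\[
\sP=\p_t+\ve\p_t^2,\qquad \ve=J/\gamma_1 .
\]
Since $\sP e^{-t/\ve}=0$, the initial energy of the commuted system is bounded even for ill-prepared data. One such commutation is enough to close all the estimates.

Section \ref{sec2} collects the elliptic estimates and a calculus adapted to $\sP$. In Section \ref{sec3} we remove the constraint $|d|=1$ and pass to Lagrangian coordinates. Theorem \ref{thm1} is proved in Section \ref{sec4}, and the other two theorems in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
We write $\|\cdot\|_s$ for the norm of $H^s(\O)$ and $(\cdot,\cdot)$ for the $L^2$ product. For matrices, $(\div\sigma)_i=\p_j\sigma_{ij}$. Until Section \ref{sec5}, implicit constants are independent of $\ve\in(0,1]$ and, unless stated otherwise, of $T\in(0,1]$. Put $|f|_*=\|f\|_{L^\infty}+\|\nabla f\|_{L^3}$. We use freely the three dimensional inequalities
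\begin{gather}
\|f\|_{L^3}^2\lesssim\|f\|_0\|f\|_1,\qquad |f|_*^2\lesssim\|f\|_1\|f\|_2,\label{interp}\\
\|cf\|_s\lesssim|c|_*\|f\|_s\quad(s=-1,0,1),\qquad \|cf\|_2\lesssim|c|_*\|f\|_2+\|c\|_2|f|_* .\label{prod}
\end{gather}
In particular $L^\infty L^2\cap L^2H^1\subset L^4L^3$, and $|f|_*\in L^4(0,T)$ if $f\in L^\infty H^1\cap L^2H^2$.

\subsection{The generalized Stokes system}
The next lemma is of standard type. We include the argument for the coefficients that occur here.

\begin{lemma}\label{stokes}
Let $A,K\in H^3(\O)$ be fields of linear maps on $\R^{3\times3}$ such that $A\xi:\xi\ge\mu|\sym\xi|^2$ for traceless $\xi$, and $K\xi:\xi\ge\mu|\xi|^2$ for all $\xi$. Let $j\in\{-1,0,1\}$.
\begin{itemize}
\item[(a)] If $v\in H^1_0$ solves $-\div(A\nabla v)+\nabla p=f$ with $f\in H^j$ and $\div v\in H^{j+1}$, then $\|v\|_{j+2}\le C(\|f\|_j+\|\div v\|_{j+1})$.
\item[(b)] The map $-\div(K\nabla\,\cdot):H^{j+2}\cap H^1_0\to H^j$ is invertible, and its inverse has norm at most $C$.
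\end{itemize}
Here $C$ depends only on $\O$, $\mu$ and a bound for $\|A\|_3+\|K\|_3$.
\end{lemma}

\begin{proof}
We prove (a) together with the same bound for $\|p\|_{j+1}$, where $p$ has mean zero. On $V$ we have $2\|\sym\nabla v\|_0^2=\|\nabla v\|_0^2$. The case $j=-1$, including uniqueness, therefore follows from coercivity and the existence of a bounded right inverse of the divergence \cite[Ch.~III]{G}.

Let $j\ge0$, and suppose first that $(v,p)\in H^{j+2}\times H^{j+1}$. Differentiate the system along a smooth vector field $\tau$ tangent to $\p\O$. Since $\nabla A\in H^2$, the commutators are bounded in $H^{j-1}\times H^j$ by $C(\|v\|_{j+1}+\|p\|_j)$. The case $j-1$ thus controls $\|\p_\tau v\|_{j+1}+\|\p_\tau p\|_j$. It remains to bound $(\p_\nu^2v,\p_\nu p)$ in $H^j$ near $\p\O$, where $\nu$ is the extended unit normal. These derivatives enter the equation and $\p_\nu\div v$ through the map
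\[
(z,\rho)\mapsto\big(-(A(z\otimes\nu))\nu+\rho\nu,\ z\cdot\nu\big).
\]
This map is uniformly invertible, because $A(z\otimes\nu):(z\otimes\nu)\ge\mu|z|^2/2$ for $z\perp\nu$. This proves the a priori estimate.

The estimate is uniform along the path $(1-s)\mathrm{Id}+sA$, $0\le s\le1$. Starting from the classical Stokes system \cite[Ch.~IV]{G}, the method of continuity gives a solution in $H^{j+2}\times H^{j+1}$, and by uniqueness it is the given one. Part (b) is proved in the same way, without the pressure.
\end{proof}

\subsection{Function spaces adapted to the inertia}
The operator $\sP=\p_t+\ve\p_t^2$ satisfies
\begin{equation}\label{leib}
\sP(cf)=c\,\sP f+f\,\sP c+2\ve c_tf_t,\qquad \sP\Phi(c)=\Phi'(c)\sP c+\ve\Phi''(c)(c_t,c_t).
\end{equation}
Moreover $f_t=e^{-t/\ve}f_t(0)+\ve^{-1}\int_0^te^{-(t-s)/\ve}\sP f(s)\,ds$. For $f$ with values in a Hilbert space $H$ and $1\le p\le\infty$, Young's inequality gives
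\begin{equation}\label{filter}
\begin{gathered}
\|f_t-e^{-t/\ve}f_t(0)\|_{L^pH}\le\|\sP f\|_{L^pH},\\
\|f_t\|_{L^pH}+\|\ve f_{tt}\|_{L^pH}\lesssim\ve^{1/p}\|f_t(0)\|_H+\|\sP f\|_{L^pH},\\
\sqrt\ve\,\|f_t\|_{L^\infty H}\le\sqrt\ve\,\|f_t(0)\|_H+\|\sP f\|_{L^2H}.
\end{gathered}
\end{equation}
Stresses will be measured in $\cS^1$, forces in $\cS^0$, and coefficients in $\cC$ or $\cK$, where
\begin{align*}
\|f\|_{\cS^j}&=\|f\|_{L^\infty H^j\cap L^2H^{j+1}}+\|\ve f_t\|_{L^3H^j}+\|\sP f\|_{L^2H^{j-1}},\\
\|c\|_{\cC}&=\|c\|_{L^\infty H^2}+\|c_t\|_{L^\infty L^2\cap L^2H^1}+\|\sqrt\ve\,c_t\|_{L^\infty H^1}+\|\sP c\|_{L^\infty L^2},\\
\|c\|_{\cK}&=\|c\|_{\cC}+\|c_t\|_{\cS^1}.
\end{align*}
The divergence maps $\cS^1$ to $\cS^0$, and time independent $H^2$ functions are multipliers of both spaces. We fix $\theta=1/12$.

\begin{lemma}\label{calc}
\begin{itemize}
\item[(a)] $\|c-c(0)\|_{\cS^1}+\sup_t|c(t)-c(0)|_*\lesssim T^{1/4}\|c\|_\cC$.
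\item[(b)] If $c(0)=0$, then $\|cf\|_{\cS^j}\lesssim T^\theta(\|c\|_\cC+\|c_t\|_{L^\infty H^1})\|f\|_{\cS^j}$ for $j=0,1$.
\item[(c)] Let $\Phi$ be smooth near a fixed compact set containing the range of $c$. Then $\|\Phi(c)\|_\cC$ is bounded in terms of $\|c\|_\cC$, and $\|\Phi(c)\|_\cK$ in terms of $\|c\|_\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $\|c(t)-c(0)\|_1\le T^{1/2}\|c_t\|_{L^2H^1}$, \eqref{interp} and H\"older's inequality in time.

For (b), normalize both factors on the right to one. By (a) and \eqref{prod}, the terms in which no time derivative falls on $c$ are $O(T^{1/4})$. For the $L^2H^2$ norm we also use $\||f|_*\|_{L^2(0,T)}\lesssim T^{1/4}$. The remaining terms are $\ve c_tf$, $f\sP c$ and $c_t\,\ve f_t$. For $j=1$ they are bounded in $L^4H^1$, $L^4L^2$ and $L^3L^2$ respectively. For $j=0$ they are bounded in $L^4L^2$, $L^4L^{6/5}$ and $L^3L^{6/5}$. Since $L^{6/5}\subset H^{-1}$, H\"older's inequality gains at least $T^{1/12}$ in each case.

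The first claim in (c) follows from \eqref{leib} and $H^1\subset L^4$. For the second, $c'=\Phi'(c)$ is bounded in $\cC$ and $c'_t$ is bounded in $L^\infty H^1$. Now write $\p_t\Phi(c)=c'(0)c_t+(c'-c'(0))c_t$ and use (b).
\end{proof}

\subsection{The anisotropic elastic operator}
We extend $\Pi h$ to fields of arbitrary length. The first step is the modification of $W$ by a null Lagrangian used by Hardt, Kinderlehrer and Lin \cite{HKL}.

\begin{lemma}\label{elastic}
There are smooth functions $K(d)$ and $g(d,\xi)$, defined for $d\ne0$, such that $K(d)$ is a symmetric, uniformly positive definite map on $\R^{3\times3}$, and the operator $\mathcal H(d)=\div(K(d)\nabla d)+g(d,\nabla d)$ satisfies
\[
\mathcal H(d)=\Pi h\quad\text{if }|d|\equiv1,\qquad d\cdot\mathcal H(d)=\tfrac12\Delta|d|^2\quad\text{for all nonvanishing }d .
\]
\end{lemma}

\begin{proof}
Let $k=\min(k_1,k_2,k_3)$, and recall that $|\nabla d|^2=|\curl d|^2+\tr(\nabla d)^2$. On unit fields, $2W$ differs from
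\begin{multline*}
k|\nabla d|^2+(k_1-k)(\div d)^2+(k_2-k)(d\cdot\curl d)^2\\
+(k_3-k)|d\times\curl d|^2+2k_2q\,d\cdot\curl d
\end{multline*}
by a constant and a multiple of the null Lagrangian $\tr(\nabla d)^2-(\div d)^2$. Neither affects $\Pi h$. Hence $\Pi h=\Pi\hat K^{ij}(d)\p_i\p_jd$ up to terms of lower order, with $\hat K$ symmetric and $\hat K\ge k$. For unit fields $(I-\Pi)\p_i\p_jd=-(\p_id\cdot\p_jd)d$, so that
\[
\Pi h=\Pi\hat K^{ij}\Pi\,\p_i\p_jd+\Pi g_1(d,\nabla d)
\]
with $g_1$ smooth. Set $K^{ij}=\Pi\hat K^{ij}\Pi+\delta_{ij}(I-\Pi)$, so that $K\ge\min(k,1)$, and define $g$ by
\[
\mathcal H(d)=K^{ij}\p_i\p_jd+\Pi g_1+|\nabla d|^2d/|d|^2 .
\]
Both identities follow directly.
\end{proof}

\section{Abstract form of the system}\label{sec3}

The antisymmetric part of the Leslie stress satisfies $\sigma^L:\omega=-(\gamma_1N+\gamma_2Dd)\cdot\omega d$. Hence
\begin{equation}\label{cancel}
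\sigma^L:\nabla u+(\gamma_1N+\gamma_2Dd)\cdot\dot d=\mathcal D .
\end{equation}
Since $\div\sigma^E=-(\nabla d)^Th-\nabla W$, testing \eqref{EL} with $(u,\dot d)$ gives, for strong solutions,
\begin{equation}\label{law}
\frac{d}{dt}\Big(\frac12\|u\|_0^2+\frac J2\|\dot d\|_0^2+\mathcal F(d)\Big)=-\int_\O\mathcal D\,dx .
\end{equation}

We now rewrite \eqref{EL} as an unconstrained system which retains \eqref{cancel}. Assume that $\gamma:=\max(\gamma_1,J)>0$ and put $\ve=J/\gamma\in[0,1]$. Let $d\neq0$, $n=d/|d|$ and $m\in\R^3$, and let $\xi$ be a matrix with symmetric part $D$ and antisymmetric part $\omega$. We define $A(d)\xi+B(d)m$ to be $\sigma^L$ evaluated at the director $n$ with $N=\Pi m-\omega n$. We also set $E=\sigma^E$ and
\[
\Gamma(d)\xi=\Pi(\gamma_2Dn-\gamma_1\omega n),\qquad b(d,m)=-\gamma|m|^2d/|d|^2+(\gamma-\gamma_1)\Pi m .
\]
For $J\le\gamma_1$ these functions do not depend on $J$. The new system is
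\begin{subequations}\label{abs}
\begin{align}
&\dot u+\nabla p=\div\big(A(d)\nabla u+B(d)\dot d+E(d,\nabla d)\big),\qquad\div u=0,\\
&\gamma(\ve\ddot d+\dot d)+\Gamma(d)\nabla u-\div(K(d)\nabla d)=g(d,\nabla d)+\ve b(d,\dot d).\label{absd}
\end{align}
\end{subequations}
Its strong solutions are defined by \eqref{class} and the condition $\frac12\le|d|\le2$. For traceless $\xi$, \eqref{cancel} gives
\[
(A\xi+Bm):\xi+(\gamma m+\Gamma\xi)\cdot m=\mathcal D+\gamma|m|^2-\gamma_1|\Pi m|^2\ge\mu|\sym\xi|^2 .
\]
Taking $m=0$ shows that Lemma \ref{stokes} applies to $A(d)$. The left side is also at least $\frac\gamma2|m|^2-C|\xi|^2$. A convex combination of the two bounds yields
\begin{equation}\label{coer}
(A\nabla v+Bm,\nabla v)+(\gamma m+\Gamma\nabla v,m)\ge c\big(\|v\|_1^2+\|m\|_0^2\big),\qquad v\in V,\ m\in L^2 .
\end{equation}

\begin{lemma}\label{equiv}
For data in $\mathscr I$, the systems \eqref{EL} and \eqref{abs} with conditions \eqref{ibc} have the same strong solutions.
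\end{lemma}

\begin{proof}
Note that $\gamma\ne\gamma_1$ only if $\ve=1$. By Lemma \ref{elastic}, the systems agree when $|d|\equiv1$. For a solution of \eqref{abs}, multiplying \eqref{absd} by $d$ shows that $s=|d|^2-1$ solves $\gamma(\ve\ddot s+\dot s)=\Delta s$ with zero initial and boundary data. Testing with $\dot s$ gives
\[
\frac d{dt}\big(\gamma\ve\|\dot s\|_0^2+\|\nabla s\|_0^2\big)\le2\|\nabla u\|_{L^\infty}\|\nabla s\|_0^2 ,
\]
and hence $s=0$.
\end{proof}

Let $\ve>0$. We measure admissible data by their \emph{size}
\begin{equation}\label{size}
\|u_0\|_2+\|d_0\|_3+\|d_1\|_1+\sqrt\ve\,\big(\|u_0\|_3+\|d_1\|_2\big)+\ve\|u_1\|_2 ,
\end{equation}
and write $d_*=m_0/\gamma=\gamma^{-1}(\mathcal H(d_0)-\Gamma(d_0)\nabla u_0)$. The following quantitative result underlies all three theorems.

\begin{prop}\label{local}
For every $\Lambda\ge1$ there are $\tau,R_*>0$, independent of $\ve\in(0,1]$, with the following property. For data in $\mathscr I$ of size at most $\Lambda$, problem \eqref{abs}, \eqref{ibc} has a strong solution on $[0,\tau]$ whose norms in \eqref{class} are at most $R_*$, and
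\begin{equation}\label{extra}
\|\ddot d+\ve\dddot d\|_{L^2L^2}\le R_*,\qquad \ve\|\ddot d\|_{L^2H^1}+\ve\|u_t\|_{L^2H^2}\le R_*\ve^{1/4}.
\end{equation}
The solution satisfies \eqref{reg}, and $(u,d,\dot d)(t)\in\mathscr I$ for almost every $t$.
\end{prop}

We prove this in Lagrangian coordinates. Let $\eta$ be the flow of $u$, and set
\begin{gather*}
v=u\circ\eta,\qquad \varphi=d\circ\eta=d_0+w,\\
F=\nabla\eta=I+\int_0^t\nabla v,\qquad a=\operatorname{adj}F,\qquad M=F^TF .
\end{gather*}
The momentum equation becomes $v_t+a^T\nabla(p\circ\eta)=\div\Sigma$ with $\div(av)=0$, where
\[
\Sigma=\big[A(\varphi)(\nabla v\,a)+B(\varphi)w_t+E(\varphi,\nabla\varphi\,a)\big]a^T .
\]
We multiply it by $F^T$ and use $F^Tv_t=(F^Tv)_t-\frac12\nabla|v|^2$. Let $A_0,B_0,\Gamma_0,K_0$ be the coefficients evaluated at $d_0$, and let $\sK\xi=(K(\varphi)(\xi a))a^T$, which is symmetric. With $y=av$ we arrive at
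\begin{equation}\label{lin}
\left\{
\begin{aligned}
&(My)_t+\nabla\pi-\div(A_0\nabla v+B_0w_t)=f_1,\qquad v=y+r,\quad\div y=0,\\
&\gamma\sP w+\Gamma_0\nabla v-\div(\sK\nabla w)=f_2,\\
&(y,w)|_{\p\O}=0,\qquad (y,w,w_t)|_{t=0}=(u_0,0,d_1),
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{rhs}
\begin{aligned}
r&=(I-a)v,\qquad f_1=F^T\div\Sigma-\div(A_0\nabla v+B_0w_t),\\
f_2&=\div(\sK\nabla d_0)+\Gamma_0\nabla v-\Gamma(\varphi)(\nabla v\,a)+g(\varphi,\nabla\varphi\,a)+\ve b(\varphi,w_t).
\end{aligned}
\end{equation}
We look for the solution in the space $X$ of pairs $(v,w)$ which vanish on $\p\O$, satisfy $w(0)=0$, and have finite norm
\[
\|(v,w)\|_X=\|\nabla v\|_{\cS^1}+\|w_t\|_{\cS^1}+\|\nabla w\|_\cC+\sqrt\ve\,\|\sP w_t\|_{L^\infty L^2}.
\]

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Fix data in $\mathscr I$ of size at most $\Lambda$. We first regard \eqref{lin} as a linear problem, with $M,\sK,r,f_1,f_2$ given. It prescribes the following initial values of $y_t$, $v_t$ and $w_{tt}$:
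\begin{gather*}
y_1=\PP\big[f_1(0)+\div(A_0\nabla u_0+B_0d_1)-M_t(0)u_0\big],\qquad v_1=y_1+r_t(0),\\
\ve w_2=\gamma^{-1}\big(f_2(0)-\Gamma_0\nabla u_0\big)-d_1 .
\end{gather*}
We make three assumptions.
\begin{itemize}
\item[(H1)] $M$ and $\sK$ are symmetric, $M(0)=I$, $\sK(0)=K_0$, $M_t(0)\in H^2$, and $\|M\|_\cK+\|\sK\|_\cK\le L$.
\item[(H2)] $r\in H^2(0,T;H^1_0)$, $r(0)=0$, and the following quantity is finite:
\[
\cN=\|f_1\|_{\cS^0}+\|f_2\|_{L^\infty H^1}+\|\sP f_2\|_{L^2L^2}+\|\div r\|_{\cS^1}+\|\sP r\|_{L^2H^1}.
\]
\item[(H3)] $y_1\in V$, $w_2\in H^1_0$, and
\begin{multline*}
\|y_1\|_0+\|M_t(0)\|_1+\sqrt\ve\,\big(\|y_1\|_1+\|v_1\|_1+\|\p_tf_2(0)\|_0\big)\\
+\ve\big(\|v_1\|_2+\|w_2\|_1+\|M_{tt}(0)\|_0+\|\p_tf_1(0)\|_0\big)\le\Lambda_1 .
\end{multline*}
\end{itemize}

\begin{prop}\label{linear}
Assume {\rm(H1)--(H3)} and $T\le T_0(\Lambda,\Lambda_1,L)$. Then \eqref{lin} has a unique solution $(v,w)\in X$. It satisfies $v_t(0)=v_1$, $w_{tt}(0)=w_2$, $y_{tt}\in L^\infty L^2$, and
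\begin{equation}\label{linest}
\|(v,w)\|_X\le C_0(1+\cN),
\end{equation}
where $C_0=C_0(\Lambda,\Lambda_1)$ is independent of $L$, $T$ and $\ve$.
\end{prop}

\begin{proof}
Implicit constants may depend on $\Lambda$ and $\Lambda_1$, but not on $L$. We take $T^\theta L$ small. Since $\|M-I\|_2+\|\sK-K_0\|_2\le T^{1/2}L$, both $M$ and $\sK$ are uniformly positive. By a Neumann series, Lemma \ref{stokes}(b) holds for $\sK(t)$ uniformly in $t$. In Steps 1--3 we assume in addition that $M,\sK\in H^3(0,T;H^2)$.

\medskip
\textit{\underline{Step 1: Regularity in time.}}
In this step $\ve$ is fixed and bounds may depend on it. By (H2) and (H3), $f_1\in H^2(0,T;H^{-1})$ and $f_2\in H^2(0,T;L^2)$. Apply Galerkin's method, with subspaces of $V$ containing $u_0,y_1$ and subspaces of $H^1_0$ containing $d_1,w_2$. The approximations then have $y_t(0)=y_1$ and $w_{tt}(0)=w_2$. Their values $y_{tt}(0)$ and $\sP w_t(0)$ are the $L^2$ projections of
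\begin{equation}\label{init}
\begin{aligned}
y_2&=\PP\big[\p_tf_1(0)+\div(A_0\nabla v_1+B_0w_2)-2M_t(0)y_1-M_{tt}(0)u_0\big],\\
z_1&=\gamma^{-1}\big[\p_tf_2(0)-\Gamma_0\nabla v_1+\div(K_0\nabla d_1)\big].
\end{aligned}
\end{equation}
Differentiate the Galerkin equations twice, test with $(y_{tt},w_{ttt})$ and use \eqref{coer}. The time derivatives of $M$ and $\sK$ up to order three lie in $L^2L^\infty$. Thus the only term not directly controlled is $(\Theta,\nabla w_{ttt})$, where $\Theta=2\sK_t\nabla w_t+\sK_{tt}\nabla w$. We write it as $\frac d{dt}(\Theta,\nabla w_{tt})-(\Theta_t,\nabla w_{tt})$. Gronwall's inequality and weak compactness now give a solution with
\[
y_{tt}\in L^\infty L^2\cap L^2V,\qquad w_{tt}\in L^\infty H^1_0,\qquad w_{ttt}\in L^\infty L^2 .
\]
It attains the values \eqref{init} weakly. We apply Lemma \ref{stokes} at almost every time to \eqref{lin} and to its time derivative. This gives, in this order, $v\in L^\infty H^2$, $w\in L^\infty H^3$, $w_t\in L^\infty H^2$, $v\in L^2H^3$ and $v_t\in L^3H^2$. Hence $(v,w)\in X$.

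\medskip
\textit{\underline{Step 2: Uniform spatial estimates.}}
Let $Y=\sP y$, $Z=\sP w$, and
\begin{gather*}
\cE=\|Y\|_{L^\infty L^2\cap L^2H^1}+\|Z\|_{L^\infty H^1}+\|Z_t\|_{L^2L^2}+\sqrt\ve\,\|Z_t\|_{L^\infty L^2},\\
\cQ=1+\cN+\cE .
\end{gather*}
By \eqref{filter} and (H3), the following norms are $\lesssim\cQ$:
\begin{equation}\label{list}
\begin{gathered}
\|(y_t,\ve y_{tt})\|_{L^\infty L^2\cap L^2H^1},\qquad \|(y,w_t,\ve w_{tt},\sqrt\ve\,v_t)\|_{L^\infty H^1},\\
\|v_t\|_{L^2H^1},\qquad\|\p_tf_2\|_{L^2L^2},\qquad\sqrt\ve\,\|\p_tf_2\|_{L^\infty L^2}.
\end{gathered}
\end{equation}
We claim that also
\begin{equation}\label{mass}
\|(My)_t\|_{L^\infty L^2\cap L^2H^1}+\ve\|(My)_{tt}\|_{L^3L^2}\lesssim\cQ .
\end{equation}
The terms $My_t$ and $\ve My_{tt}$ are covered by \eqref{list}. By \eqref{filter} with $p=1$ we have $\|M_{tt}\|_{L^1L^2}\lesssim1+T^{1/2}L$, so $\|M_t\|_{L^\infty L^2}\lesssim1$. Consequently
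\[
\|M_ty\|_0\lesssim\|M_t\|_0\|u_0\|_2+\|M_t\|_1\|y-u_0\|_1\lesssim1+T^{1/2}L\cQ .
\]
Finally, $M_ty$, $M_ty_t$ and $\ve M_{tt}y$ are $O(L\cQ)$ in $L^4H^1$, $L^4L^2$ and $L^6L^2$ respectively. For the last of these we use $\ve M_{tt}\in L^\infty L^2\cap L^3H^1\subset L^6L^3$. H\"older's inequality in time gives \eqref{mass}.

The time derivative of the director equation reads
\[
-\div(\sK\nabla w_t)=\p_tf_2-\gamma Z_t-\Gamma_0\nabla v_t+\div(\sK_t\nabla w).
\]
Since $w(0)=0$, Lemma \ref{calc}(a) gives $\|\sK_t\nabla w\|_{L^\infty H^1}\lesssim T^{1/4}L\|\nabla w\|_\cC$. Hence
\[
\|w_t\|_{L^2H^2}+\sqrt\ve\,\|w_t\|_{L^\infty H^2}\lesssim\cQ+T^{1/4}L\|(v,w)\|_X .
\]
Next, apply Lemma \ref{stokes}(a) to the momentum equation and to its time derivative. By \eqref{mass},
\[
\|v\|_{L^\infty H^2}+\ve\|v_t\|_{L^3H^2}\lesssim\cQ,\qquad \|v\|_{L^2H^3}\lesssim\cQ+\|w_t\|_{L^2H^2}.
\]
The director equation itself then gives $\|w\|_{L^\infty H^3}\lesssim\cQ$. Together with $\sP v=Y+\sP r$, these bounds cover every term in the norm of $X$. Absorbing the small term, we obtain
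\begin{equation}\label{XQ}
\|(v,w)\|_X\lesssim\cQ .
\end{equation}

\medskip
\textit{\underline{Step 3: The commuted energy estimate.}}
Applying $\sP$ to \eqref{lin} gives
\begin{align*}
(MY)_t+\nabla\sP\pi-\div(A_0\nabla Y+B_0Z_t)&=\sP f_1+\div(A_0\nabla\sP r)-G_1,\\
\gamma(\ve Z_{tt}+Z_t)+\Gamma_0\nabla Y-\div(\sK\nabla Z)&=\sP f_2-\Gamma_0\nabla\sP r+\div G_2,
\end{align*}
where
\[
G_1=(\sP M_t)y+(\sP M+2\ve M_{tt})y_t+2\ve M_ty_{tt},\qquad G_2=(\sP\sK)\nabla w+2\ve\sK_t\nabla w_t .
\]
The function $\sP M_t$ is $O(L)$ in $L^2L^2$, and $\sP M$, $\ve M_{tt}$, $M_t$ are $O(L)$ in $L^\infty L^2$. So \eqref{list} gives $\|G_1\|_{L^2L^{3/2}}\lesssim L\cQ$, and
\[
\int_0^T|(G_1,Y)|\,dt\le T^{1/4}\|G_1\|_{L^2L^{3/2}}\|Y\|_{L^4L^3}\lesssim T^{1/4}L\cQ^2 .
\]
Similarly, $\sP\sK$ is $O(L)$ in $L^3H^1$ and $|\sK_t|_*$ is $O(L)$ in $L^4(0,T)$. By \eqref{XQ}, $\|G_2\|_{L^2H^1}\lesssim T^{1/6}L\cQ$.

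We have $Y\in L^2V$ with $(MY)_t\in L^2V'$. We also have $Z\in L^\infty H^1_0$ and $Z_t\in L^\infty L^2$, with $\gamma\ve Z_{tt}-\div(\sK\nabla Z)\in L^2L^2$. Since $M,\sK\in C^1([0,T];L^\infty)$, the parabolic and hyperbolic energy identities hold in these classes, by regularization in time (see \cite[Ch.~3]{LM}). We may therefore test with $(Y,Z_t)$. The energy is
\[
(MY,Y)+\gamma\ve\|Z_t\|_0^2+(\sK\nabla Z,\nabla Z).
\]
By \eqref{size}, \eqref{init} and (H3), its initial value is at most
\[
C\big(\|y_1+\ve y_2\|_0^2+\ve\|z_1\|_0^2+\|d_1+\ve w_2\|_1^2\big)\lesssim1 .
\]
Using \eqref{coer} and $\|(M_t,\sK_t)\|_{L^1L^\infty}\lesssim T^{1/2}L$, we find
\[
\cE^2\lesssim1+\cN\cE+T^\theta L\cQ^2 .
\]
Thus $\cE\lesssim1+\cN$, and \eqref{linest} follows from \eqref{XQ}.

\medskip
\textit{\underline{Step 4: General coefficients.}}
Let $S_\delta$ denote extension to $\R^3$ followed by spatial mollification. Replace $M$ and $\sK$ by
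\[
S_\delta M+(1-S_\delta)(I+tM_t(0)),\qquad S_\delta\sK+(1-S_\delta)K_0 .
\]
These lie in $H^3(0,T;H^2)$, because $\cK\subset H^3(0,T;L^2)$. They converge to $M$ and $\sK$ in $C([0,T];H^2)$ and leave $y_1,v_1,w_2$ unchanged. For small $\delta$ they satisfy (H1) and (H3) with $L$ and $\Lambda_1$ multiplied by a fixed constant. A weak limit of the corresponding solutions has all the stated properties. Uniqueness follows by testing the homogeneous problem with $(y,w_t)$.
\end{proof}

We turn to the nonlinear terms. Put
\begin{equation}\label{bars}
\bar v_1=u_1+u_0\cdot\nabla u_0,\qquad \ve\bar w_2=d_*-d_1+\ve\gamma^{-1}b(d_0,d_1).
\end{equation}
Both functions vanish on $\p\O$, by admissibility. We have $\|u_1\|_0+\|d_*\|_1\le C(\Lambda)$, so \eqref{size} and interpolation give
\begin{equation}\label{barbound}
\sqrt\ve\,\big(\|u_1\|_1+\|\bar v_1\|_1\big)+\ve\|\bar v_1\|_2+\ve\|\bar w_2\|_1\le C(\Lambda).
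\end{equation}
Let $\mathscr B_R$ be the convex set of all $(v,w)\in X$ such that $\|(v,w)\|_X\le R$ and
\[
v(0)=u_0,\quad w_t(0)=d_1,\quad (v_t,w_{tt})(0)=s(\bar v_1,\bar w_2)\ \text{ for some }s\in[0,1].
\]

\begin{prop}\label{nonlinear}
There is $\Lambda_1=\Lambda_1(\Lambda)$ with the following property. Let $R\ge1$, $T\le T_1(\Lambda,R)$ and $(v,w)\in\mathscr B_R$, and define $M,\sK,r,f_1,f_2$ from $(v,w)$ by the formulas of Section \ref{sec3}. Then {\rm(H1)--(H3)} hold with
\[
(y_1,v_1,w_2)=(u_1,\bar v_1,\bar w_2),\qquad L=C_R,\qquad \cN\le\Lambda_1+T^\theta C_R .
\]
Here $C_R$ depends only on $\Lambda$ and $R$.
\end{prop}

\begin{proof}
Since $\|w\|_2\le T^{1/2}R$, we have $\frac12\le|\varphi|\le2$ for small $T$. By the definition of $X$, the identity $\sP F=\sP F(0)+\int_0^t\sP\nabla v$ and \eqref{barbound},
\[
\|F\|_\cK+\|\varphi\|_\cK+\|\nabla\varphi\|_\cC\le C_R .
\]
Lemma \ref{calc}(c) gives (H1), with $M_t(0)=\nabla u_0+\nabla u_0^T$. It also allows us to write
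\[
\Sigma=(A_0+c_1)\nabla v+(B_0+c_2)w_t+e_1,\qquad\Gamma(\varphi)(\nabla v\,a)=(\Gamma_0+c_3)\nabla v ,
\]
and $e_2=g(\varphi,\nabla\varphi\,a)$, where $c_i(0)=0$ and $\|c_i\|_\cK+\|e_i\|_\cC\le C_R$. Then
\begin{align*}
f_1&=(F^T-I)\div\Sigma+\div(c_1\nabla v+c_2w_t+e_1),\\
f_2&=\div(\sK\nabla d_0)-c_3\nabla v+e_2+\ve b(\varphi,w_t),
\end{align*}
and $\div r=\tr((I-a)\nabla v)$ by Piola's identity. Since $\|e_i(0)\|_2\le C(\Lambda)$, parts (a) and (b) of Lemma \ref{calc} give
\[
\|f_1\|_{\cS^0}+\|\div r\|_{\cS^1}+\|e_2-c_3\nabla v\|_{\cS^1}\le C(\Lambda)+T^\theta C_R .
\]

Next, $\sP a$ and $\sP\sK$ are bounded in $L^3H^1$, and $\ve v_t$ is bounded in $L^3H^2$. Hence
\[
\sP r=(I-a)\sP v-(\sP a)v-2\ve a_tv_t\qquad\text{and}\qquad(\sP\sK)\nabla d_0
\]
have norm at most $T^{1/6}C_R$ in $L^2H^1$. Moreover $\|\sK\nabla d_0\|_2\le C(\Lambda)+T^{1/2}C_R$.

For the last term of $f_2$, put $z=\sqrt\ve\,w_t$. Then $\ve b(\varphi,w_t)=\Phi_\ve(\varphi,z)$, where the derivatives of $\Phi_\ve$ are locally bounded uniformly in $\ve$. The norms $\|z\|_2$, $\|\sqrt\ve z_t\|_1$ and $\|\sP z\|_0$ are at most $C_R$. By \eqref{leib}, $\sP\Phi_\ve(\varphi,z)$ is bounded in $L^\infty L^2$, so its norm in $L^2L^2$ is at most $T^{1/2}C_R$. Also $\|z(0)\|_2\le\Lambda$, and
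\[
\|z-z(0)\|_1^2=\|w_t-d_1\|_1\,\Big\|\int_0^t\ve w_{tt}\Big\|_1\le TC_R .
\]
Therefore $\|\Phi_\ve(\varphi,z)\|_1\le C(\Lambda)+T^{1/2}C_R$. This proves the bound on $\cN$.

It remains to check (H3). At $t=0$ we have $a_t=-\nabla u_0$, and so
\begin{gather*}
r_t(0)=u_0\cdot\nabla u_0,\qquad M_t(0)u_0=u_0\cdot\nabla u_0+\tfrac12\nabla|u_0|^2,\\
f_1(0)=\div E(d_0,\nabla d_0),\qquad f_2(0)=\mathcal H(d_0)+\ve b(d_0,d_1).
\end{gather*}
This identifies $(y_1,v_1,w_2)$. At $t=0$, the time derivatives of $F,M,\sK,c_i$ are bounded by $C(\Lambda)$ in $H^1$. Those of $e_i$ are bounded by $C(\Lambda)$ in $L^2$, and by $C(\Lambda)(1+\|d_1\|_2)$ in $H^1$. Since $c_i(0)=0$ and $F(0)=I$, the product rule and \eqref{barbound} give
\begin{gather*}
\|\p_tf_1(0)\|_0\le C(\Lambda)(1+\|u_0\|_3+\|d_1\|_2),\\
\|\p_tf_2(0)\|_0+\ve\|M_{tt}(0)\|_0\le C(\Lambda).
\end{gather*}
With \eqref{size} and \eqref{barbound}, this is (H3).
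\end{proof}

The next estimate gives uniqueness, and later the rate of convergence.

\begin{prop}\label{stab}
Let $\ve\in[0,1]$ and $T<\infty$. Let $(u',d')$ be a strong solution of \eqref{abs}. Let $(u,d)$ be a strong solution with the same initial and boundary data, but with $\gamma\ell+e$ added to the right side of \eqref{absd}. Here $e\in L^2L^2$, $\ell\in L^\infty H^1_0$, and $\ell=0$ if $\ve>0$. Then
\[
\|u-u'\|_{L^\infty L^2\cap L^2H^1}+\|d-d'\|_{L^\infty H^1}+\|\dot d-\dot d'-\ell\|_{L^2L^2}\le C\big(\|\ell\|_{L^1H^1}+\|e\|_{L^2L^2}\big).
\]
Each dot refers to the velocity of the corresponding solution, and $C$ depends on $T$ and the norms in \eqref{class}.
\end{prop}

\begin{proof}
Put $U=u-u'$, $\zeta=d-d'$, $\chi=\dot d-\dot d'-\ell$ and $D_t=\p_t+u\cdot\nabla$. With all coefficients evaluated at $d$,
\begin{gather}
D_t\zeta=\chi+\ell-U\cdot\nabla d',\label{zeta}\\
D_tU+\nabla p-\div(A\nabla U+B\chi)=-U\cdot\nabla u'+\div(B\ell+G_3),\notag\\
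\gamma(\ve D_t\chi+\chi)+\Gamma\nabla U-\div(K\nabla\zeta)=e+G_4+\ve G_5.\notag
\end{gather}
The terms $G_3$ and $G_4$ collect the differences of the coefficients and of $E$ and $g$. Since $\nabla u'$, $\dot d'$ and $\nabla^2d'$ are bounded in $L^3$, and $\nabla d,\nabla d'$ in $L^\infty$, we have $\|G_3\|_0+\|G_4\|_0\le C\|\zeta\|_1$. The term $G_5=b(d,\dot d)-b(d',\dot d')-\gamma U\cdot\nabla\dot d'$ matters only for $\ve>0$, and then
\[
\|G_5\|_0\le\beta\big(\|\chi\|_0+\|\zeta\|_1+\|U\|_1\big),
\]
where $\beta=C(1+\|u\|_3+\|u'\|_3+\|\dot d\|_2+\|\dot d'\|_2)\in L^2(0,T)$.

Test with $(U,\chi)$. By \eqref{zeta},
\[
\Big|(K\nabla\zeta,\nabla\chi)-\frac12\frac d{dt}(K\nabla\zeta,\nabla\zeta)\Big|\le\beta\|\zeta\|_1^2+C\|\zeta\|_1\big(\|U\|_1+\|\ell\|_1\big).
\]
By \eqref{coer} and Young's inequality, $H=\|U\|_0^2+\gamma\ve\|\chi\|_0^2+(K\nabla\zeta,\nabla\zeta)$ satisfies
\[
H'+c\big(\|U\|_1^2+\|\chi\|_0^2\big)\le C\big(\beta^2H+\|\ell\|_1H^{1/2}+\|e\|_0^2\big).
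\]
Since $H(0)=0$, Gronwall's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We construct a fixed point, return to Eulerian coordinates, and then prove \eqref{extra} and \eqref{reg}.

\medskip
\textit{\underline{Step 1: The fixed point.}}
First apply Proposition \ref{linear} with $M=I$, $\sK=K_0$, $r=0$ and
\[
f_1=-e^{-t/\ve}\div(A_0\nabla u_0+B_0d_1),\qquad f_2=\gamma d_1+\Gamma_0\nabla u_0 .
\]
Here $y_1=v_1=w_2=0$ and $\sP f_1=0$. By \eqref{size}, (H3) and $\cN\le\Lambda_1$ hold after enlarging $\Lambda_1(\Lambda)$. Set $R=1+C_0(2+\Lambda_1)$. For small $T$ the solution belongs to $\mathscr B_R$, with $s=0$, so this set is not empty.

Now choose $T=\tau(\Lambda)$ so small that Propositions \ref{linear} and \ref{nonlinear} apply and $T^\theta C_R\le1$. Solving \eqref{lin} with coefficients and right sides computed from $(v,w)$ defines a map $\mathscr A:\mathscr B_R\to\mathscr B_R$.

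For fixed $\ve$, the set $\mathscr B_R$ is compact in $C([0,T];H^1)\times C^1([0,T];H^1)$. Indeed, it is relatively compact by the Arzel\`a--Ascoli theorem, and the norm bound and the initial traces are preserved under weak limits. If a sequence converges in $\mathscr B_R$, then by interpolation $F$, $\varphi$ and $\nabla\varphi$ converge uniformly, while $\div\Sigma$ converges weakly in $L^2L^2$. So $M$ and $\sK$ converge uniformly, and the terms \eqref{rhs} converge as distributions. By uniqueness for \eqref{lin}, $\mathscr A$ is continuous. Schauder's theorem gives a fixed point $(v,w)$.

\medskip
\textit{\underline{Step 2: Eulerian coordinates.}}
At the fixed point $y=av$, so $\p_t\det F=\div(av)=0$. Thus $\det F=1$, $a=F^{-1}$ and $My=F^Tv$. The map $\eta=x+\int_0^tv$ is the identity on $\p\O$, and we may assume $\|\nabla\eta-I\|_{L^\infty}\le\frac12$. Extended by the identity outside $\O$, it is a bi-Lipschitz map of $\R^3$. It is therefore a volume preserving $H^3$ diffeomorphism of $\O$, and composition with $\eta^{\pm1}$ is bounded on $H^s$ for $0\le s\le3$.

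Reversing the computation of Section \ref{sec3}, we see that $(u,d)=(v,\varphi)\circ\eta^{-1}$ solves \eqref{abs}. Material derivatives correspond to time derivatives of $(v,\varphi)$. By \eqref{filter} and \eqref{barbound}, $v_t$ and $\ve v_{tt}$ are bounded in $L^2H^1$. We also have
\begin{equation}\label{utt}
u_t=\dot u-u\cdot\nabla u,\qquad u_{tt}=\ddot u-u\cdot\nabla\dot u-u_t\cdot\nabla u-u\cdot\nabla u_t .
\end{equation}
This gives the uniform bounds in \eqref{class}, the first bound in \eqref{extra}, and
\begin{equation}\label{eu}
\|d_t\|_{L^2H^2}+\ve\|u_t\|_{L^2H^2}+\ve\|u_{tt}\|_{L^2H^1}\le C(\Lambda).
\end{equation}

\medskip
\textit{\underline{Step 3: The remaining estimates.}}
By \eqref{filter} and \eqref{barbound}, $\|w_{tt}\|_{L^2L^2}+\ve\|w_{ttt}\|_{L^2L^2}\lesssim\ve^{-1/2}$. Integration by parts gives
\[
\int_0^T\|\nabla w_{tt}\|_0^2\,dt=(\nabla w_t,\nabla w_{tt})\Big|_0^T+\int_0^T(\Delta w_t,w_{ttt})\,dt\lesssim\ve^{-3/2}.
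\]
Hence $\ve\|\ddot d\|_{L^2L^2}\lesssim\ve^{1/2}$ and $\ve\|\ddot d\|_{L^2H^1}\lesssim\ve^{1/4}$. The time derivative of the momentum equation is
\begin{equation}\label{ut}
u_{tt}=\PP\div\big(A(d)\nabla u_t+B(d)\ddot d+S\big),
\end{equation}
where
\[
S=(\p_tA)\nabla u+(\p_tB)\dot d-B(u\cdot\nabla\dot d)+\p_t(E-u\otimes u)
\]
is uniformly bounded in $L^2H^1$. Testing \eqref{ut} with $\ve^2u_{tt}$ and using \eqref{eu} gives $\ve^2\|u_{tt}\|_{L^2L^2}^2\lesssim\ve^{1/2}$. Lemma \ref{stokes}(a), with coefficient $A(d(t))$, then yields $\ve\|u_t\|_{L^2H^2}\lesssim\ve^{1/4}$. This proves \eqref{extra}.

Finally, fix $\ve$. The statements on $d$ in \eqref{reg} are contained in the definition of $X$. Since $v_t\in L^\infty H^1$, we have $av_{tt}=y_{tt}-2a_tv_t-a_{tt}v\in L^\infty L^2$. By \eqref{utt}, $u_t\in L^\infty H^1$ and $u_{tt}\in L^\infty L^2$. Moreover $S\in L^\infty H^1$. Lemma \ref{stokes}(a), applied to the momentum equation and to \eqref{ut}, gives $u\in L^\infty H^3$ and $u_t\in L^\infty H^2$. By Lemma \ref{equiv}, $|d|=1$. Since $u_t$, $\dot d$ and $\ddot d$ vanish on $\p\O$, the equations show that $(u,d,\dot d)(t)\in\mathscr I$ for almost every $t$.
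\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $J>0$, existence follows from Proposition \ref{local} and Lemma \ref{equiv}. The size of fixed data is bounded uniformly in $\ve$, which gives the uniformity in $J\in(0,\gamma_1]$. As $J\to0$, a subsequence of $(u^J,d^J)$ converges in $C([0,T];H^1\times C^1(\overline\O))$, and weakly in the spaces of \eqref{class}. Moreover $J\ddot d^J\to0$ by \eqref{extra}. The limit is thus a strong solution for $J=0$. In all cases, uniqueness follows from Proposition \ref{stab} with $\ell=e=0$.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec5}

In this section $0<J\le\gamma_1$, so that $\gamma=\gamma_1$ and $\ve=J/\gamma_1$. Both theorems are proved by applying Proposition \ref{local} repeatedly. The following lemma keeps the size of the data from growing in this process.

\begin{lemma}\label{restart}
Let $(u,d)$ be a solution on $[0,\tau]$ given by Proposition \ref{local} for some $\Lambda$. Let $(u^0,d^0)$ be a strong solution for $J=0$ on $[0,\tau]$ with the same boundary values. Suppose that its norms in \eqref{class} are at most $R_0$, and that
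\[
\|u^0\|_2+\|d^0\|_3+\|\dot d^0\|_1\le\Lambda-1\quad\text{for almost every }t .
\]
There is $\delta_0=\delta_0(\Lambda,R_0)>0$ such that, if
\[
\delta':=\ve+\|u-u^0\|_{L^2L^2}+\|\dot d-\dot d^0\|_{L^2L^2}+\|d-d^0\|_{L^\infty L^2}\le\delta_0,
\]
then for some $t\in[\tau/2,\tau]$ the state $(u,d,\dot d)(t)$ lies in $\mathscr I$ and has size at most $\Lambda$.
\end{lemma}

\begin{proof}
Write $o(1)$ for quantities which tend to zero with $\delta'$, uniformly for given $\Lambda$ and $R_0$. By interpolation,
\[
\|u-u^0\|_{L^2H^2}+\|\dot d-\dot d^0\|_{L^2H^1}+\|d-d^0\|_{L^\infty H^2}=o(1).
\]
Subtract the two director equations. By these bounds and \eqref{extra}, the function $\div(K(d)\nabla(d-d^0))$ is $o(1)$ in $L^2H^1$. Lemma \ref{stokes}(b) gives $\|d-d^0\|_{L^2H^3}=o(1)$. The weighted terms $\sqrt\ve(\|u\|_3+\|\dot d\|_2)+\ve\|u_t\|_2$ are also $o(1)$ in $L^2(0,\tau)$, by \eqref{class} and \eqref{extra}. So the size of the state exceeds $\Lambda-1$ by at most a function which is $o(1)$ in $L^2(0,\tau)$. This implies the claim.
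\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first estimate the error under an a priori bound, and then continue the solution.

\medskip
\textit{\underline{Step 1: The error estimate.}}
Suppose that $(u,d)=(u^J,d^J)$ exists on $[0,T']\subset[0,T]$, and that the norms in \eqref{class} and $\|\ddot d+\ve\dddot d\|_{L^2L^2}$ are bounded there independently of $J$. Let $\eta$ be the flow of $u$. It preserves volume and is uniformly bi-Lipschitz, since $u$ is bounded in $L^2H^3$. Set
\[
\ell=e^{-t/\ve}(d_1-d_*)\circ\eta^{-1}.
\]
Then $\ell\in L^\infty H^1_0$ and $\|\ell\|_{L^1H^1}\le C\ve$. The first inequality in \eqref{filter}, applied to $\dot d\circ\eta$, and \eqref{bars} give $\|\ve\ddot d+\ell\|_{L^2L^2}\le C\ve$. Thus $(u,d)$ solves the system \eqref{abs} without inertia, with the additional source
\[
-\gamma\ve\ddot d+\ve b(d,\dot d)=\gamma\ell+e,\qquad\|e\|_{L^2L^2}\le C\ve .
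\]
Since $(d_1-d_*)\circ\eta^{-1}$ is transported by the bounded field $u$, we also have
\[
\|\ell-e^{-t/\ve}(d_1-d_*)\|_0\le Cte^{-t/\ve}.
\]
Proposition \ref{stab} now gives \eqref{rate} on $[0,T']$.

\medskip
\textit{\underline{Step 2: Continuation.}}
Choose $\Lambda$ so that the data have size at most $\Lambda$ for all $\ve\le1$, and $\|u^0\|_2+\|d^0\|_3+\|\dot d^0\|_1\le\Lambda-1$ on $[0,T]$. Let $\tau=\tau(\Lambda)$ and $t_0=0$. Suppose that the solution has been constructed in $k$ steps on $[0,t_k]$, and that its state at $t_k$ is admissible with size at most $\Lambda$. Proposition \ref{local} extends it to $[0,t_k+\tau]$. By \eqref{absd}, $\ddot d$ is continuous in $L^2$ across the junctions. So the bounds required in Step 1 hold, with a constant depending only on $k$ and $\Lambda$.

If $t_k+\tau\ge T$, we are done. Otherwise, for small $J$, Step 1 and Lemma \ref{restart} provide the next time $t_{k+1}\in[t_k+\tau/2,t_k+\tau]$. The process ends after at most $1+2T/\tau$ steps, so only finitely many smallness conditions on $J$ are needed.

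\medskip
\textit{\underline{Step 3: Optimality.}}
Integrate \eqref{zeta} over $0\le t\le\ve$. By \eqref{rate}, the contribution of $\chi$ is $O(\ve^{3/2})$ in $L^2$, and that of the transport terms is $O(\ve^2)$. Hence
\[
(d^J-d^0)(\ve)=(1-e^{-1})\,\ve\,(d_1-d_*)+O(\ve^{3/2})\quad\text{in }L^2 ,
\]
which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Enlarge $\Lambda$ so that the data have size at most $\Lambda$ and $\|d_\infty\|_3\le\Lambda-1$. Let $\tau$ and $R_*$ be given by Proposition \ref{local}.

Consider a unit field $d=d_\infty+\zeta$ with $\|d\|_3\le R_*$ and $\zeta|_{\p\O}=0$. By interpolation, $\|\zeta\|_{C^1}\le C\|\zeta\|_1^{1/8}$. If this is small, then
\[
|\phi_\zeta''(s)-\phi_\zeta''(0)|\le C\|\zeta\|_{C^1}\|\zeta\|_1^2,\qquad 0\le s\le1 .
\]
Since $\zeta\cdot d_\infty=-|\zeta|^2/2$, also $\|\Pi(d_\infty)\zeta\|_1\simeq\|\zeta\|_1$. Thus $\phi''_\zeta\simeq\|\zeta\|_1^2$ on $[0,1]$. Integrating in $s$, we find $\rho>0$ such that $\|\zeta\|_1\le\rho$ implies
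\begin{equation}\label{convex}
\mathcal F(d)-\mathcal F(d_\infty)\simeq\|\zeta\|_1^2,\qquad-(\Pi h,\zeta)=\phi_\zeta'(1)\ge c\|\zeta\|_1^2 .
\end{equation}

Along the solution put $\zeta=d-d_\infty$ and
\[
\mathscr E=\tfrac12\|u\|_0^2+\tfrac J2\|\dot d\|_0^2+\mathcal F(d)-\mathcal F(d_\infty).
\]
Then $\mathscr E(0)\le C\delta$, and $\mathscr E'\le-c(\|u\|_1^2+\|\dot d\|_0^2)$ by \eqref{law} and \eqref{coer}. On any interval covered by repeated applications of Proposition \ref{local} with this $\Lambda$, we have $\|d\|_3\le R_*$. For small $\delta$, \eqref{convex} and the continuity of $\|\zeta(t)\|_1$ give on such an interval
\[
\|u(t)\|_0^2+\|\zeta(t)\|_1^2+\int_0^t\|\dot d\|_0^2\le C\delta<\rho^2,
\]
with $C$ independent of its length. Lemma \ref{restart}, with $(u^0,d^0)=(0,d_\infty)$, therefore applies at every step under a single smallness condition on $\delta$. Each step advances the time by at least $\tau/2$, so the solution is global.

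Finally, test \eqref{ELd} with $\zeta$. Using $\Pi\ddot d=\ddot d+|\dot d|^2d$, $\dot\zeta=\dot d-u\cdot\nabla d_\infty$ and \eqref{convex}, we obtain
\[
\frac d{dt}J(\dot d,\zeta)\le-c\|\zeta\|_1^2+C\big(\|u\|_1^2+\|\dot d\|_0^2\big).
\]
For a small $\kappa'>0$ independent of $J$, the function $\mathscr L=\mathscr E+\kappa'J(\dot d,\zeta)$ is comparable to $\|u\|_0^2+J\|\dot d\|_0^2+\|\zeta\|_1^2$ and satisfies $\mathscr L'\le-\kappa\mathscr L$. This proves the exponential decay.
\end{proof}

\end{document}
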